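# Four colours suffice for 2-homogeneous colourings of cubic graphs of large girth and of almost all cubic graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All graphs are finite and simple, except that the auxiliary skeletons below may have parallel edges. A proper vertex colouring is *2-homogeneous* if every open neighbourhood contains exactly two colours. The least number of colours in such a colouring, if one exists, is $\chi_h^{(2)}(G)$.

Lužar and Soták [2, Problems 5.1 and 5.2] asked two questions. Do four colours suffice for every cubic graph that has a 2-homogeneous colouring? Do only finitely many connected bridgeless cubic graphs have none?

**Previous results.** Janicová, Madaras, Soták and Lužar [3] proved $\chi_h^{(2)}\le 6$ for cubic bipartite graphs. Hao, Liu and Romaniello [1] improved this to the sharp bound $4$. They also note that, by Brooks' theorem, three colours suffice for connected claw-free cubic graphs other than $K_4$. Both classes form a vanishing proportion of all cubic graphs. To my knowledge, it was not known whether cubic graphs of large girth, or random cubic graphs, have a 2-homogeneous colouring with any number of colours.

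**New results.** We prove the four-colour bound without assuming bipartiteness.

**Theorem A.** Every cubic graph of girth at least $17$ satisfies $\chi_h^{(2)}\le4$.

**Theorem B.** The proportion of labelled cubic graphs on $n$ vertices that satisfy $\chi_h^{(2)}\le4$ tends to $1$ as $n\to\infty$ through even values.

Both theorems rest on the following result, which has no hypothesis on cycle lengths.

**Theorem C.** Every 2-connected subcubic graph with at least two vertices of degree 2 has a proper 4-colouring in which every vertex of degree 3 sees exactly two colours.

The requirement of two vertices of degree 2 is best possible. The prism with one triangle edge subdivided has no such colouring with any number of colours [2], and neither does $K_4$.

**Corollary D.** Let $G$ be any bridgeless cubic graph.

1. For every edge $e$, the graph $G-e$ has a proper 4-colouring in which every vertex of degree 3 sees exactly two colours.
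2. $G$ has a proper 4-colouring in which all but at most four vertices see exactly two colours. The graph $K_4$ needs four exceptions.

*Proof.* For (1), subdivide $e=xy$ twice and apply Theorem C. For (2), if $x$ and $y$ have the same colour, recolour $x$ properly. Only $x$ and its neighbours can be exceptions. ∎

Here and below, cubic graphs are taken to be connected. We do not settle the two problems in full. Our proofs are independent of [1], which is still needed for bipartite graphs with short cycles.

The method is to use the colours $\{*\}\cup\mathbb Z_3$. At a vertex coloured $*$, the neighbourhood condition becomes one linear inequation over $\mathbb Z_3$. This allows an induction on subgraphs whose outside neighbours are all coloured $*$.

## 2. Tools

### Conventions

All graphs from now on are subcubic. A *block* is a maximal 2-connected subgraph; bridges are not blocks. Distinct blocks are vertex-disjoint. A *part* is a block or a vertex lying in no block.

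A *branch vertex* is a vertex of degree 3. In a 2-connected graph other than a cycle, a *thread* is a maximal path of vertices of degree 2. Its *ends* are the two branch vertices to which it is attached. It is *long* if it has at least two vertices.

Suppressing all threads gives a cubic multigraph, the *skeleton*. An edge of the skeleton is *plain* if it carries no vertex and *marked* if it carries exactly one.

Let $H$ be 2-connected. We use two facts without further comment.

- Every block of a proper induced subgraph of $H$ is left by at least two edges. So, as a graph, it has at least two vertices of degree 2.
- If exactly two edges leave $Q\subset V(H)$, then $H[Q]$ is a *chain*: its parts are joined in a row by bridges. The ends in $Q$ of the two leaving edges are the *ports* of $Q$. Each block of the chain has two distinct ports. Deleting the first port of the first block, together with the vertices preceding it, leaves a connected graph.

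We identify vertex sets with the subgraphs they induce.

### Phantom neighbours

Colourings $\varphi$ take values in $\{*\}\cup\mathbb Z_3$. The colours in $\mathbb Z_3$ are *ordinary*. In the graph being coloured, give each vertex $v$ a further $3-\deg v$ *phantom* neighbours of colour $*$.

A vertex is *satisfied* if its three real or phantom neighbours carry exactly two colours, both different from its own. A colouring is *good* if every vertex is satisfied, and a graph is *good* if it has a good colouring. A cubic graph is therefore good exactly when $\chi_h^{(2)}\le 4$.

Let $\deg y\le2$, and leave one phantom of $y$ uncoloured. If the other two neighbours of $y$ avoid $\varphi(y)$, then exactly two colours for that phantom would satisfy $y$. Call this set of two colours $L(y)$.

A *$y$-colouring* is a colouring in which $L(y)$ is defined in this way and all other vertices are satisfied. An *$\{x,x'\}$-colouring* is defined likewise, with two exempt vertices. Note the following.

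- The vertex $y$ is satisfied if and only if $*\in L(y)$. In that case we write $L(y)=\{*,\ell(y)\}$.
- If $\varphi(y)$ is ordinary and $i\ne j$ are ordinary, then some permutation of the ordinary colours gives $\varphi(y)=i$ and $j\in L(y)$.

A 2-connected graph is *flexible* if it has a $t$-colouring for every vertex $t$ of degree 2.

**Lemma 1.** Let $H$ be connected, with all blocks flexible.

(a) If $H$ has a good block, or two adjacent vertices lying in no block, then $H$ is good.

(b) $H$ has a $y$-colouring for every vertex $y$ of degree at most 2.

*Proof.* (a) Start with the good block, or with the two vertices coloured $0,1$. Add the other parts one at a time, each across a bridge $xy$ with $x$ already coloured.

If $y$ is a part by itself, colour it $\ell(x)$. Otherwise take a $y$-colouring of its block. Permute its ordinary colours so that $\varphi(x)\in L(y)$ and $\varphi(y)\in\{*,\ell(x)\}$. The colouring stays good.

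(b) Attach a path $yy_1y_2$, apply (a), and delete $y_1,y_2$. ∎

In particular, a tree with at least two vertices has a good colouring that uses only ordinary colours.

### Conditions

Let $A$ be an independent set of branch vertices. If we colour $H-A$ and then give $A$ the colour $*$, some phantoms simply become real neighbours. A vertex of $A$ with ordinary neighbours is satisfied if and only if **their colours have nonzero sum in $\mathbb Z_3$**.

Accordingly, a *condition* on a subgraph is an inequation $\varphi(v)\ne f$ or $\varphi(v)+\varphi(v')\ne f$. Here $f\in\mathbb Z_3$ is given, and $v,v'$ are ordinarily coloured vertices of the subgraph. To *shift* a subgraph is to add a constant to all its ordinary colours.

Suppose a path is coloured alternately $s,s+\varepsilon$, where $\varepsilon=\pm1$. A condition on it has

- *type 0* if it involves only vertices of colour $s$;
- *type 1* if it involves only vertices of colour $s+\varepsilon$;
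- *type 2* if it involves one of each.

Since $2s+\varepsilon=-(s+2\varepsilon)$, a condition of type $k$ forbids one value of $s+k\varepsilon$.

**Lemma 2.** Any two conditions on a coloured subgraph can be met by a shift. Three conditions on a tree $F$ with at least two vertices can be met by a good colouring with ordinary colours in each of the following cases.

(a) Some leaf $u$ is adjacent to a vertex $v$ of degree 3, and exactly one condition involves $u$.

(b) $F$ is a path, and exactly two types occur.

*Proof.* Each condition excludes one of the three shifts.

(a) Colour $v$ with $0$ and its other two neighbours with $1,2$. Extend to $F-u$ as in Lemma 1, and shift to meet the two conditions not involving $u$. Both ordinary colours other than $\varphi(v)$ are now available for $u$, and one of them meets the last condition.

(b) Let the types be $k,k,k'$. Choose $s+k\varepsilon$ to meet the first two conditions. Then $s+k'\varepsilon$ still takes two values as $\varepsilon$ varies. ∎

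We use two *moves*. Each specifies a set $D$ of branch vertices and a set $A$ of three branch vertices. The vertices of $A$ must be distinct and pairwise nonadjacent in the skeleton. Let $F$ be the tree formed by $D$ and all threads with an end in $D$. Once the *remainder* $H-F-A$ is coloured, the vertices of $A$ impose three conditions on $F$.

- **Star move at $q$.** Here $q$ is incident with a marked edge, $D=\{q\}$, and $A$ is the neighbourhood of $q$ in the skeleton.
- **Closing a corner $a$.** Here $abc$ is a triangle of the skeleton with *legs* $aa',bb',cc'$, and no side or leg carries a long thread. We take $D=\{b,c\}$ and $A=\{a,b',c'\}$.

**Lemma 3.** In a star move, the three conditions can always be met by a good colouring of $F$ with ordinary colours. The same holds for closing $a$ in each of the following cases:

1. no side is marked, $bb'$ is marked, and $cc'$ is plain;
2. $ab$ and $bb'$ are marked;
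3. $ab$ is marked, and the number of marked sides is odd;
4. $ab,bc$ are marked, and $ac,cc'$ are plain.

Consequently, if a triangle has a marked side, then either two different corners can be closed, or some corner can be closed by case 2.

*Proof.* Consider a star move. If no edge at $q$ is plain, use Lemma 2(a) with the vertex on the marked edge. Otherwise $F$ is a path. The marked edge and a plain edge give types $0$ and $1$, and the third type is $0$ or $1$.

Case 2 follows from Lemma 2(a), using the vertex on $ab$. So in cases 3 and 4 we may assume that $bb'$ is plain and that $ac,cc'$ are not both marked. Then $F$ is a path in cases 1, 3 and 4. The types at $(a,b',c')$ are, respectively,
$$(2,0,0),\qquad (0,1,0\text{ or }1),\qquad (2,1,1).$$

For the last assertion, case 3 handles one or three marked sides. Suppose exactly $ab$ and $bc$ are marked. If $aa'$ or $cc'$ is marked, close $b$ by case 2. Otherwise each of $a,c$ can be closed by case 4. ∎

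A *theta* consists of three internally disjoint paths between two vertices. Call a graph *exceptional* if it is an odd cycle or a theta with path lengths $(1,\text{odd},\text{odd})$.

**Lemma 4.** A cycle or theta that is not exceptional is good. If $E$ is exceptional and $x$ has degree 2, then $E-x$ is a path with at least two vertices or has an even cycle as its only block.

*Proof.* The second assertion is clear. An even cycle is coloured alternately $0,1$.

Consider a theta with branch vertices $m,m'$. If all its lengths are odd and at least 3, colour $m,m'$ with $*$, colour the three threads alternately, and shift one of them.

Otherwise some length is even. Put $\varphi(m)=*$ and colour the $j$th path $0,i_j,0,i_j,\dots$ starting from $m'$, where $i_j\in\{1,2\}$. Then $m$ sees $0$ on odd paths and $i_j$ on even paths. If one path has length 1, take $i_j=1$ on both others. If not, take the $i_j$ not all equal, but equal on the even paths when there are exactly two of these. ∎

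## 3. Proof of Theorem C

We prove a stronger statement.

**Theorem 5.** Every 2-connected subcubic graph with at least two vertices of degree 2 is flexible.

Let $B$ be a smallest counterexample, with no $t$-colouring. Lemma 1 applies to every connected proper induced subgraph of $B$. The graph $B$ is not a cycle, since then we could colour $t$ with $*$ and the rest alternately.

A *fragment* is a set $Q\subseteq V(B)-t$ left by exactly two edges. The *outer* fragments are $Q_1=V(B)-t$ and, if $t$ lies in a triangle $tpq$, also $Q_2=V(B)-\{t,p,q\}$.

Neither outer fragment is a path. For $Q_2$, we could otherwise put $\varphi(p)=*$, $\varphi(t)=1$, $\varphi(q)=0$, and continue $1,0,1,\dots$ from $q$ along the path.

**Claim 1.** Let $x,x'$ be the ports of an outer fragment. An $\{x,x'\}$-colouring of it extends to a $t$-colouring of $B$ provided that

- for $Q_1$: $L(x)\cap L(x')\neq\emptyset$;
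- for $Q_2$: $L(x)\ne L(x')$ or $\varphi(x)=\varphi(x')$.

*Proof.* The first case is immediate. In the second, let $px$ and $qx'$ be edges. If $\varphi(x)=\varphi(x')$, give this colour to $t$, and give $p,q$ distinct colours from $L(x),L(x')$.

Otherwise the two sets are not both the complement of $\{\varphi(x),\varphi(x')\}$. By symmetry, assume $\varphi(x)\in L(x')$. Give $q$ the colour $\varphi(x)$ and give $p$ any colour in $L(x)$. If $\varphi(p)\ne\varphi(x')$, give $t$ the colour $\varphi(x')$. Otherwise colour $t$ properly in any way. ∎

**Claim 2.** The outer fragments are 2-connected.

*Proof.* Otherwise one of them has a bridge $yz$ with $y$ in a block. Let its sides be $X\ni y$ and $Z\ni z$, containing the ports $x$ and $x'$ respectively. Take an $x$-colouring of $X-y$ and an $x'$-colouring of $Z$, and put $\varphi(y)=*$.

Of the six permutations of the ordinary colours on $Z$, two violate the condition at $y$. At most two turn $L(x')$ into any prescribed set. So some permutation satisfies $y$ and the hypothesis of Claim 1. ∎

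It follows that the neighbours of $t$ are branch vertices, and that no fragment other than $Q_1$ has an edge to $t$.

**Claim 3.** No fragment $Q\ne Q_1$ with a port $x$ has an $x$-colouring with $\varphi(x)=*$.

*Proof.* Let $p$ be the outside neighbour of the other port $x'$. If $p$ has degree 2, add it to $Q$ with colour $\ell(x')$. The new fragment has a bridge, so it is not $Q_1$. Repeating this, we may assume that $p$ is a branch vertex.

Now take a $t$-colouring of the connected graph $B-Q-p$. Put $\varphi(p)=*$ and shift $Q$ to satisfy $x$ and $p$. ∎

**Claim 4.** Every good fragment is outer. In particular, $B$ has no long thread.

*Proof.* Suppose $Q$ is good and not outer. Absorbing vertices of degree 2 as above, we may assume that its outside neighbours $p,q$ are branch vertices. They are distinct because $B$ has no bridge.

If $p,q$ are nonadjacent and $B-Q-p-q$ is connected, take a $t$-colouring of that graph, colour $p,q$ with $*$, and shift $Q$.

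Otherwise $p,q$ are joined by an edge, or through a fragment $X$ that is a component of $B-Q-p-q$. Put $X=\emptyset$ in the first case. Then $Q'=Q\cup X\cup\{p,q\}$ is a fragment.

Put $\varphi(p)=*$ and $\varphi(q)=0$. Permute the ordinary colours of $Q$ so that its port next to $q$ has colour $1$ and is satisfied. If $X\ne\emptyset$, take a $y$-colouring of $X$, where $y$ is its port next to $q$. By Claim 3, $\varphi(y)$ is ordinary. So we can arrange $0\in L(y)$, with $\varphi(y)$ equal to $1$ or $2$ as we wish.

If $Q'\ne Q_1$, choose $\varphi(y)=1$ when $y$ exists. This gives a $p$-colouring of $Q'$, contrary to Claim 3.

If $Q'=Q_1$, then $X\ne\emptyset$ because $Q\ne Q_2$. Choose $\varphi(y)=2$, and then choose $\varphi(t)\in\{1,2\}$ to satisfy $p$.

Finally, two adjacent vertices of degree 2 would form a good fragment that is not outer. ∎

Now let $Q$ be a minimal fragment containing a cycle. It is 2-connected. Let $x,x'$ be its ports, and put $Y=V(B)-Q$. Form a cubic multigraph $K$ from $Q$ by adding an edge $\rho=xx'$ and suppressing the vertices of degree 2. Every edge other than $\rho$ is plain or marked.

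The multigraph $K$ is 3-edge-connected. Indeed, a cut of size at most two cannot contain $\rho$, since $Q$ is 2-connected. A cut avoiding $\rho$ would give a smaller fragment containing a cycle.

**Claim 5.** $K$ has a marked edge.

*Proof.* Suppose not. Then $Q$ is not outer, since outer fragments contain all vertices of degree 2 other than $t$. Take an $x$-colouring of $Q$. Only $x,x'$ have phantoms, so we may permute all four colours.

If $\varphi(x)\in L(x')$, rename this colour $*$, contradicting Claim 3. Otherwise $L(x)$ and $L(x')$ both avoid $\varphi(x)$, so they share a colour. Rename that colour $*$, contradicting Claim 4. ∎

**Claim 6.** $K$ has at least six vertices, and hence is simple and 3-connected.

*Proof.* If $K$ has two vertices, then $Q$ is a cycle. Since $Q-x$ is good, Claim 3 gives $Q=Q_1$. The ports are nonadjacent, as otherwise $Q_2$ would be a path. So $Q$ is a 4-cycle. It is good, and we can put $\varphi(t)=*$.

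If $K=K_4$, then $Q$ is a theta, and $Q-x-x'$ is a tree with at least two vertices. Take a good colouring of this tree and colour both ports $*$. By Claim 1, $Q$ is not outer. By Lemmas 4 and 1, $Q$ or $Q-x$ is good, contrary to Claim 4 or Claim 3. ∎

Thus the triangles of $K$ are disjoint, and every vertex set left by at most five edges is connected.

**Moves in $K$.** We now apply moves in $K$, always with $D$ containing at most one end of $\rho$. If $D$ contains neither end and $K-D-A$ is connected, then the remainder in $B$ is connected and contains $t$. It has a $t$-colouring, which extends to $B$ by Lemma 3.

If $\rho$ leaves $D$, say $x\in D$, we *omit $x'$ from $A$* and keep it in the remainder. Suppose that the other two vertices of $A$ are nonadjacent and that $K-D-A$ is connected. The move then still gives a $t$-colouring of $B$, as follows.

- If $Y\ne\{t\}$, use the first branch vertex of the chain $Y$, counted from $x$, as the third vertex coloured $*$. In Lemma 3, treat $\rho$ as marked if a vertex of degree 2 precedes that branch vertex, and as plain otherwise. The remainder is connected and contains $t$.
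- If $Y=\{t\}$, treat $\rho$ as marked by $t$, so that $t\in F$, and take an $x'$-colouring of the remainder. If $*\notin L(x')$, the requirement $\varphi(t)\in L(x')$ serves as the third condition. If $*\in L(x')$, put $\varphi(t)=*$, and meet the other two conditions by shifting a good colouring of the tree $F-t$. This tree has at least two vertices.

Apart from this convention for the cases of Lemma 3, "marked edge" never refers to $\rho$. In particular, a star move needs a marked edge other than $\rho$.

**Claim 7.** If $K=K_{3,3}$, or if $\rho$ lies in a triangle, then no marked edge meets $\rho$. If $K\ne K_{3,3}$, then both ends of every marked edge lie in triangles.

*Proof.* Let $pq$ be marked. Suppose $q$ is an end of $\rho$ and its other two neighbours are nonadjacent. The star move at $q$ has a remainder left by five edges, hence connected, which is a contradiction. This proves the first assertion.

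Now suppose $q$ lies in no triangle. Then $q$ is not an end of $\rho$, and $K-N[q]$ must be disconnected. By 3-connectivity it has two components $X_1,X_2$, each joined by one edge to each neighbour of $q$. Each $X_i$ is a single vertex or is 2-connected, since a bridge in it would give a cut of size at most two.

The vertex $p$ lies in no triangle, so $K-N[p]$ must be disconnected too. Let $p_i$ be the neighbour of $p$ in $X_i$. If $X_i-p_i$ is nonempty, it is connected and adjacent to both neighbours of $q$ other than $p$. Hence $K-N[p]$ is disconnected only if both $X_i$ are single vertices. Then $K=K_{3,3}$. ∎

**Claim 8.** $K$ is neither $K_{3,3}$ nor the prism.

*Proof.* By Claims 1 and 4, $Q$ has no good colouring with
$$\ell(x)\ne\ell(x')\quad\text{or}\quad\varphi(x)=\varphi(x').\tag{†}$$

Suppose $K$ is the prism with triangles $abc$, $a'b'c'$, and $\rho=aa'$. Then $Q-\{b,c'\}$ consists of two trees, each with at least two vertices and one port. Give them good colourings, and colour $b,c'$ with $*$. The two conditions can be met by shifting the first tree, both before and after negating its colours. So two distinct permutations give good colourings. At most one of them violates (†), a contradiction.

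In the other cases, Claims 5 and 7 show that $Q$ is $K_4$ with at least three edges subdivided, each once. The ports are two of the subdividing vertices. Let $N$ be the set of unsubdivided edges. In the first three cases below we obtain a good colouring satisfying (†) for any choice of ports.

- *$N$ is empty.* Colour the branch vertices $0$. Colour the vertices on two opposite edges $2$, and the rest $1$.
- *$N$ is a triangle.* Colour it $0,1,2$, the adjacent subdividing vertices $1,0,0$ respectively, and the fourth branch vertex $*$. The three values of $\ell$ are distinct.
- *$N$ is a path with one, two or three edges, or a claw.* Choose a vertex $z$ incident with one or two edges of $N$, such that an even number of edges of $N$ avoid $z$. Colour $z$ with $*$ and the subdividing vertices next to it with $2$. Colour the remaining 4-cycle or 6-cycle alternately $0,1$. Subdividing vertices on this cycle share one colour and have $\ell=2$. The others have colour $2$ and $\ell\neq2$.
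- *$N$ consists of two disjoint edges.* Then $Q$ is a cycle $v_0\dots v_7$ with chords $v_1v_5$ and $v_3v_7$, and we may take $x=v_0$. Colour $v_0,\dots,v_7$ with $*,1,0,*,1,0,2,0$. This is an $x$-colouring with $L(x)=\{0,1\}$ and $\ell(v_2),\ell(v_4),\ell(v_6)\in\{0,1\}$. It contradicts Claim 3 or Claim 1. ∎

**End of the proof.** By Claims 5 and 7, some triangle $abc$ of $K$ does not have $\rho$ as a side and has a marked side or leg. Since $K$ is 3-connected and has more than six vertices:

- the vertices $a',b',c'$ are distinct and span at most one edge;
- the outer end of a marked leg is adjacent to neither of the other two, because it lies in a triangle, and two triangles joined by two edges would be left by at most two edges.

Closing $a$ is legitimate, with a connected remainder, whenever $b',c'$ are nonadjacent or one of $bb',cc'$ is $\rho$. So at most one corner is illegitimate, and a corner closed by case 2 of Lemma 3 is always legitimate. If a side is marked, Lemma 3 now gives a contradiction.

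Suppose no side is marked. If exactly one leg $bb'$ is marked, name the corners so that $cc'\ne\rho$, and close $a$ by case 1.

If two legs $bb',cc'$ are marked, delete $a,b,c,b',c'$ and the two vertices on these legs. The remainder is connected; take a $t$-colouring of it. The neighbour $z$ of $a$ in the remainder has an ordinary colour. Give $a$ an ordinary colour from $L(z)$, give $b,c$ the other two ordinary colours, and colour $b',c'$ with $*$. Each of the two leg vertices has two available ordinary colours, so we can satisfy $b'$ and $c'$.

This contradiction proves Theorem 5, and hence Theorem C. ∎

## 4. Satisfying the last vertex

A cycle is *short* if its length is at most 16. A graph is *sparse* if every short cycle is odd, and no connected subgraph with at most 100 vertices contains both a short cycle and a second cycle. Graphs of girth at least 17 are sparse, and so are subgraphs of sparse graphs.

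**Theorem 6.** Every sparse 2-connected subcubic graph with a vertex of degree 2 is good or exceptional.

Together with Theorem 5 and Lemma 1, this gives the following.

> **(★)** Let $H'$ be a sparse connected proper induced subgraph of a 2-connected subcubic graph. If $H'$ is not good, then all its blocks are exceptional, and no two adjacent vertices of $H'$ both lie outside its blocks.

*Proof of Theorem 6.* Let $H$ be a smallest counterexample, so (★) holds for its proper induced subgraphs. By Lemma 4, $H$ is not a cycle or a theta. Let $K$ now denote its skeleton, with $n$ vertices. For a connected graph write $\mu=|E|-|V|+1$, so that $n=2\mu(H)-2$.

If a long thread $T$ has nonadjacent ends $p,q$, then
$$H-T-p-q\ \text{ is not good.}\tag{1}$$
Otherwise we could colour $p,q$ with $*$ and shift an alternating colouring of $T$.

**Step 1. No two long threads share an end.**

Let $T_1,T_2$ be long threads with ends $p,q_1$ and $p,q_2$.

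Suppose $q_1\ne q_2$. The graph $J=H-T_1-T_2-p$ is connected. Let $p'$ be the third neighbour of $p$, and assume that $q_1$ is at least as far from $p'$ in $J$ as $q_2$ is. Then $q_1\neq p'$, and some $p'$–$q_2$ path in $J$ avoids $q_1$. Every component of $J-q_1$ contains $p'$ or $q_2$, so $J-q_1$ is connected. Thus $H-T_1-p-q_1$ is connected, with $T_2$ outside its blocks. This contradicts (1) and (★).

Suppose $q_1=q_2=q$. Since $H$ is not a theta, the third neighbour $y$ of $q$ is not $p$. Take a $y$-colouring of $H-T_1-T_2-p-q$, and put $\varphi(p)=*$. If $*\in L(y)$, put $\varphi(q)=*$, colour both threads alternately, and shift $T_1$.

If $*\notin L(y)$, put $\varphi(q)=0$ and colour each $T_j$ with $i_j,0,i_j,\dots$, starting next to $q$. Take $(i_1,i_2)=(1,1)$ if $\varphi(y)=*$, and $(1,2)$ otherwise. Shift the path $T_1qT_2$ so that $p$ is satisfied and $\varphi(q)\in L(y)$. The resulting colouring is good, a contradiction.

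**Step 2. Cycle beads.**

A *bead* is a 2-connected induced subgraph left by exactly two edges. Suppose a cycle $E$ is a bead, with ports $x,x'$. Since $H$ is not a theta, the chain $H-E$ has a block. Let $p$ be its first branch vertex counted from $x'$, and let $S$ be the possibly empty thread between $x'$ and $p$.

The graph $H'=H-E-S-p$ is connected. It is not good, since otherwise we could colour $x,p$ with $*$ and shift the tree $(E-x)\cup S$. We deduce two facts.

(a) *Every long thread with an end in $\{x,p\}$ is $S$ or lies in $E$.* Any other would lie in $H'$ outside its blocks.

(b) *$H-E$ has exactly one block.* Otherwise the block $B$ containing $p$ survives the same construction performed from the other side, so it is exceptional. By Lemma 4, $B-p$ then makes $H'$ good.

**Step 3. Every exceptional bead is a cycle.**

Suppose a bead is an exceptional theta, consisting of an edge $mm'$ and paths $P,P'$, with ports $y,y'$. By sparseness, $P$ and $P'$ have length at least 17, so each contains a long thread.

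If both ports lie on $P$, then $P'+mm'$ is a cycle bead. By Step 1, the long thread in $P$ has ends $y,y'$. This contradicts Step 2(a).

Otherwise, by Step 1 and symmetry, there are long threads $T$ with ends $m,y$ and $T'$ with ends $m',y'$. Then $H-T-m-y$ is connected, with $T'$ outside its blocks. This contradicts (1) and (★).

**Step 4. If $H$ has a cycle bead, then $n\le12$.**

Use the notation of Step 2, and let $p,w$ be the ports of the unique block $B$ of $H-E$. The graph $B-p$ is a chain whose blocks are exceptional. Those not containing $w$ are beads of $H$, hence cycles.

At most one such bead lies on each side of the part containing $w$. Indeed, if $E_1,E_2$ lay on the same side, then $H-E_1$ would have the block $E_2$ and another block containing $E$, contrary to Step 2(b).

Hence $\mu(B-p)\le1+2+1$, so $\mu(B)\le5$ and $\mu(H)\le7$.

**Step 5. If $H$ has no cycle bead, then $n\le12$.**

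Let $H'$ be a connected proper induced subgraph that is not good and is left by $r$ edges. By Step 3, each of its blocks is left by at least three edges of $H$. Contracting the blocks and adding the $r$ edges as pendant edges gives a tree with $r$ leaves. Hence $H'$ has at most $r-2$ blocks, each left by at most $r$ edges. If it has no block, it is a single vertex.

Suppose $H$ has a long thread $T$, with ends $p,q$. As there is no cycle bead, $p,q$ are not joined by an edge or by another thread. By (1), some component $H'$ of $H-T-p-q$ is not good. It cannot have $r=2$, since it would then be another thread joining $p,q$. So it is the only component, and $r=4$. It has at most two blocks, giving $\mu(H)=\mu(H')+3\le7$.

Suppose instead that $H$ has no long thread. The skeleton is simple, since there is no cycle bead, and it has a marked edge. If this edge lies in a triangle, close a corner using Lemma 3. If not, one of its ends lies in no triangle, by sparseness, and we make the star move there. In both cases the vertices of $A$ are distinct and pairwise nonadjacent in $K$; for the triangle this follows from sparseness.

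Some component $H'$ of the remainder is not good, and it has $2\le r\le6$. If $H'$ is a single vertex, it is adjacent to all three vertices of $A$, contrary to sparseness.

Otherwise $H'$ contains a cycle with at most $6+2$ branch vertices of $H$, and this cycle is short. Also $\mu(H')\le8$, so $H'$ contains $2\mu(H')-2+r\le20$ branch vertices of $H$. Thus $H'\cup F\cup A$ contains at most 25 branch vertices, and at most 100 vertices. It is connected and contains a second cycle, contrary to sparseness.

**Step 6. The long threads form a perfect matching of $K$.**

Delete their edges from $K$ to obtain $K_0$. By Step 1, $K_0$ has minimum degree at least 2.

A component with a vertex of degree 3 would contain two disjoint cycles or a theta with at most 13 edges, since $n\le12$. It would therefore contain a cycle with at most eight edges, and a second cycle. The first is short in $H$, and the component corresponds to at most 30 vertices of $H$. This contradicts sparseness. So $K_0$ is a 2-factor.

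**Step 7. The remaining graphs.**

There is no cycle bead. Indeed, by Step 2(a), the long thread at $p$ would have to be $S$. By symmetry a long thread would also leave $E$ at $x$, contrary to Step 2(a). So $K$ is simple.

Let $T$ be any long thread, with ends $p,q$. By Step 5, $H'=H-T-p-q$ is connected and not good. In particular, $p,q$ have no common neighbour in $K$, since the long thread at that neighbour would lie outside the blocks of $H'$.

Suppose $H'$ has two blocks. A bridge separating them lies on an edge of $K_0$, and each of its sides receives two of the four edges from $p,q$. Then exactly three edges of the 2-factor $K_0$ leave a vertex set, which is impossible. So $\mu(H')\le2$ and $n\le8$.

If $n=8$, the block of $H'$ is an exceptional theta. Its branch vertices are the two vertices of $K$ outside $N_K[p]\cup N_K[q]$, so these are adjacent in $K_0$.

The common-neighbour restriction excludes $K_0=C_4$ and $K_0=C_3\cup C_5$, and all chords between vertices at distance two in $K_0$. The restriction for $n=8$ excludes $K_0=C_4\cup C_4$ and antipodal chords of $C_8$. Two cases remain.

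*Case 1: $K_0$ is $C_6$ or $C_8$, and all chords span distance three.* Then $K$ is bipartite. The cycle of $H$ corresponding to $K_0$ is short, hence odd, so some edge is marked. Let $A$ be one side of $K$, and let $q\notin A$ be an end of a marked edge.

The components of $H-A$ are trees with at least two vertices. Give them good colourings with ordinary colours, and colour $A$ with $*$. At most one vertex of $A$ is not adjacent to $q$ in $K$; satisfy it by shifting a tree next to it. Then recolour the tree containing $q$ by the star move. So $H$ is good.

*Case 2: $K_0$ consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$, with long threads on the edges $a_ib_i$.* By sparseness, each triangle has zero or two marked sides. If exactly one triangle has marked sides, let them be $b_1b_2$ and $b_2b_3$.

Colour $a_1,b_2$ with $*$. The rest of $H$ is a path $P$ through $a_2,a_3,b_3,b_1$, in this order, together with a leaf for each marked side at $a_1$ or $b_2$. The last vertex of $P$ is adjacent to $a_1$.

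- If no side is marked, colour $P$ alternately $0,1$.
- If both triangles have marked sides, colour $P$ properly with ordinary colours so that the two path-neighbours of a vertex differ exactly when that vertex has a leaf attached. Each leaf then has two available colours, so we can satisfy $a_1$ and $b_2$.
- Otherwise colour $P$ alternately $0,1$ up to $b_3$, with $\varphi(b_3)=0$. From $b_1$ continue with $1,2,1,2,\dots$ or with $2,0,2,0,\dots$, whichever does not end in $2$. This satisfies $a_1$. One of the two leaves has a forced colour. The other has two available colours, which lets us satisfy $b_2$.

So $H$ is good in every case, a contradiction. ∎

## 5. Proofs of Theorems A and B

A cubic graph has no phantoms, so we need a configuration at which to start the induction.

Let $C$ be an even cycle of a cubic graph $G$. Choose $I\subset V(C)$, with no two vertices consecutive, such that $C-I$ consists of paths with one or two vertices. At each $u\in C-I$, with third neighbour $v$, attach a tree as follows.

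- If $u$ lies in a two-vertex path, the tree is the edge $uv$, and $v$ is its *tip*.
- If $u$ forms a one-vertex path, the tree consists of all three edges at $v$. Its *tips* are the two neighbours of $v$ other than $u$.

Suppose these trees are disjoint, each meets $C$ only at its root, and their union with $C$ is an induced subgraph. We then call this union a *frame*. We also allow a frame to contain one chord $ss'$ of $C$, where $s,s'$ are one-vertex paths of $C-I$ at distance more than 2 on $C$. No trees are attached at $s,s'$.

**Lemma 7.** Let $\Gamma$ be a union of disjoint frames with no edges between them. If $G-\Gamma$ is good, then $G$ is good.

The proof adapts the familiar argument that even cycles are 2-choosable [4].

*Proof.* Treat each frame separately. Colour $I$ and all tips with $*$. The other vertices of the frame induce a matching, and each has two neighbours coloured $*$. We must give them ordinary colours that differ across each matching edge and meet the conditions at the vertices coloured $*$.

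First colour each such vertex off $C$ so as to satisfy its two tips. Now each $u\in C-I$, other than an end of the chord, has one forbidden colour $f_u$. Between cyclically consecutive vertices of $C-I$ there is one constraint, coming from a matching edge or a vertex of $I$. A colour at one end of a constraint forbids one colour at the other.

Suppose there is a chord $ss'$. Let $v$ precede $s$ in $C-I$. Colour $s$ so that the colour it forbids at $v$ is $f_v$. Then colour greedily around the cycle, ending at $v$. At most two colours are forbidden at each step.

Suppose there is no chord. Write $\varphi(u)=f_u+\varepsilon_u$ with $\varepsilon_u=\pm1$. The constraints read $\varepsilon_u-\varepsilon_v\ne b$ for matching edges and $\varepsilon_u+\varepsilon_v\ne b$ for vertices of $I$, with various constants $b$.

If some constraint has $b\ne0$, it excludes only one pair $(\varepsilon_u,\varepsilon_v)$. Choose $\varepsilon_u$ to avoid that pair, and colour greedily the other way round the cycle, ending at $v$.

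If every $b$ is zero, the sign must change exactly at the matching edges on $C$. Their number is $|C|-2|I|$, which is even, so this can be done. ∎

### Proof of Theorem A

Let $G$ be cubic, of girth at least 17.

Suppose $G$ has a bridge. Then every block has a vertex of degree 2. By Theorem 6, or Theorem 5 if the block is exceptional, each part can be coloured together with its outside neighbours so that all its vertices are satisfied. Combine these colourings along the tree of parts, permuting the four colours to agree on the two ends of each bridge.

So assume that $G$ is 2-connected. Let $C$ be a shortest even cycle; one exists because $G$ contains a theta. Write its length as $2k$, so $k\ge9$.

A *handle* is a path that meets $C$ exactly in its two ends and is not an edge of $C$. It is *even* or *odd* according to the common parity of the two cycles it forms with the arcs of $C$. We use three facts.

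- **(H1)** An even handle has length at least $k$. This follows from the minimality of $C$, using the shorter arc.
- **(H2)** If an odd handle has length $h$, then both arcs have length at least $17-h$. So $k\ge17-h$.
- **(H3)** If a tree with three leaves meets $C$ exactly in its leaves, then one of its three handles is even. Indeed, the three handles have even total length, and so do the three arcs between the leaves.

*There is at most one handle of length at most 5.* Suppose there are two. Both are odd, by (H1).

If they meet, they share an edge, since $G$ is cubic. Their union is then a tree with at most nine edges and at least three leaves. By (H3), there is an even handle of length at most 8, contrary to (H1).

If they are disjoint and their ends do not alternate on $C$, use them to replace two disjoint arcs, each of length at least 12. This gives a shorter even cycle.

If their ends alternate, the two cycles that use both handles are even and have total length at most $2k+20$. So $k\le10$, whereas (H2) gives $k\ge12$.

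*Choice of a frame.* Choose $I$ with gaps of length 2 or 3 along $C$. If there is a handle of length between 2 and 5, include both its ends in $I$. If $C$ has a chord, include the four neighbours on $C$ of its ends. This is possible by (H2), since every integer greater than 1 is a sum of twos and threes.

The attached trees have depth at most 2. An overlap or an extra edge would produce a short cycle, or a handle of length at most 5 starting at the root of a tree. Neither exists, so we obtain a frame $\Gamma$.

*The remainder is good.* Suppose a component $H'$ of $G-\Gamma$ is not good, so that (★) applies. Every edge from $H'$ to $\Gamma$ starts a path of length at most 3 through $\Gamma$ to $C$; call it a *spoke*. By the girth assumption, spokes that begin with different edges, at vertices within distance 3 in $H'$, do not meet in $\Gamma$.

If $H'$ is a single vertex, its three spokes give an even handle of length at most 6, contrary to (H1).

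Otherwise $H'$ has a block. Choose a block $E$ from which at most one bridge leads towards other blocks. By (★), every other bridge at $E$ leads to a leaf of $H'$. Since $E$ is exceptional and has girth at least 17, it contains three consecutive vertices $z_1,z_2,z_3$, each adjacent to $\Gamma$ or to a leaf of $H'$.

If all three are adjacent to $\Gamma$, then (H3) gives an even handle of length at most $3+2+3=8$, contrary to (H1).

Otherwise some $z_i$ is adjacent to a leaf $y$. The two spokes at $y$ form a handle of length at most 6, which must be odd. So $k\ge11$ by (H2). A neighbour $z_j$ of $z_i$ has a path of length at most 4 to $C$, through its own spoke or leaf. Now (H3) gives an even handle of length at most $3+2+4=9$, again contrary to (H1).

Hence $G-\Gamma$ is good, and Lemma 7 completes the proof. ∎

### Proof of Theorem B

We use three standard facts about a uniformly random labelled cubic graph $G$ on $n$ vertices, due to Bollobás and Wormald; see [5, Section 2].

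1. With probability tending to 1, $G$ is 3-connected.
2. For fixed $m$, with probability tending to 1, no connected subgraph with at most $m$ vertices contains two cycles.
3. For fixed $k\ge3$, the number of $k$-cycles converges in distribution to a Poisson variable with mean $2^k/(2k)$.

Fix an even $k\ge16$. Suppose that $G$ is 3-connected, has the property in (2) with $m=100k$, and contains a $k$-cycle.

On every even cycle of length at most $k$, build a frame in which $I$ consists of every second vertex. Each has at most $5k/2$ vertices. By (2), these are indeed frames, and they are disjoint with no edges between them. Let $H$ be obtained from $G$ by deleting them all.

By construction and (2), $H$ is sparse, has minimum degree at least 2, and has no two adjacent vertices of degree 2.

Suppose a component of $H$ is not good. Since it has no leaves, it has a block left by at most one edge of $H$. This block is exceptional by (★), so it contains two adjacent vertices of degree 2 in $H$, a contradiction. Thus $H$ is good, and $G$ is good by Lemma 7.

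It follows that
$$\liminf_{n\to\infty}\Pr\big(\chi_h^{(2)}(G)\le4\big)\ \ge\ 1-e^{-2^k/(2k)}.$$
Letting $k\to\infty$ proves the theorem. ∎
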